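\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\cO{\mathcal O}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Shokurov's criterion for complex manifolds]{Shokurov's toric criterion for compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric manifold, non-K\"ahler manifold, Moishezon manifold, log Calabi--Yau pair}
\subjclass[2020]{Primary 32J18, Secondary 14M25, 32M05, 57S17}

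\begin{abstract}
We prove Shokurov's characterization of toric varieties for compact complex manifolds which are not assumed to be K\"ahler, when the boundary is a simple normal crossing divisor with maximal intersection and connected one-skeleton. If the one-skeleton is disconnected, then Shokurov's inequality can fail by any amount in every dimension at least three. As an application, a quasitoric manifold with a complex structure preserved by the elements of order two in the torus is biholomorphic to a toric manifold.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{pair} $(X,D)$ consists of a connected compact complex manifold $X$ of dimension $n\ge1$ and a divisor $D=D_1+\dots+D_m$ whose components are distinct connected smooth hypersurfaces crossing normally. A compact smooth toric variety, or \emph{toric manifold}, forms a pair with the sum of its invariant prime divisors, and we call this a \emph{toric pair}. A toric pair satisfies $K_X+D\sim0$ and $m=n+\rho(X)$, where $\rho(X)$ is the rank of the image of $\Pic(X)$ in $H^2(X;\Z)$.

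Conversely, if $X$ is projective and $-(K_X+D)$ is nef, then
\begin{equation}\label{eq:Sho}
m\le n+\rho(X),
\end{equation}
and equality holds only for toric pairs. This is part of a conjecture of Shokurov (\cite{Sho00}), proved by Brown, M\textsuperscript{c}Kernan, Svaldi and Zong (\cite{BMSZ18}) for singular varieties and fractional boundaries as well. Hacon, Moraga and Y\'a\~nez (\cite{HMY25}) extended the theory to compact K\"ahler Calabi--Yau pairs. These proofs use the minimal model program or the theory of rational curves on K\"ahler varieties, and they leave the following problem.

\begin{prob}\label{prob:main}
To what extent does Shokurov's criterion hold for arbitrary compact complex manifolds?
\end{prob}

Some hypothesis is necessary. The four coordinate hypersurfaces in the Calabi--Eckmann manifold $S^3\times S^3$ form an anticanonical divisor, so \eqref{eq:Sho} fails there. In this example no three components meet.

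A \emph{stratum} of $(X,D)$ is a connected component of $D_I=\bigcap_{i\in I}D_i$ for some $I\subset\{1,\dots,m\}$, where $D_\emptyset=X$. We call the strata of dimension zero \emph{vertices} and those of dimension one \emph{edges}. The union of the edges is the \emph{one-skeleton}. We say that the pair is \emph{maximal} if every stratum contains a vertex. Our main result concerns such pairs.

\begin{theo}\label{theo:main}
Let $(X,D)$ be a maximal pair with connected one-skeleton, and suppose that $(K_X+D)\cdot C\le0$ for every edge $C$. Then $m\le n+\rho(X)$, and equality holds if and only if $(X,D)$ is biholomorphic to a toric pair.
\end{theo}

\begin{rema}
If $X$ is projective, $K_X+D\sim0$ and $D$ has a vertex, then the pair is maximal and its one-skeleton is connected (\cite[Theorem 4.40]{Kol13}). Thus the theorem retains only a combinatorial consequence of projectivity. Nothing is assumed about metrics, Hodge theory or meromorphic functions on $X$. We do not treat singular spaces or fractional boundaries.
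\end{rema}

The connectedness cannot be dropped, even for anticanonical divisors. Theorem~\ref{theo:main} and the following theorem are our answer to Problem~\ref{prob:main} for maximal pairs.

\begin{theo}\label{theo:example}
For every $n\ge3$ and every integer $c$, there is a maximal pair $(X,D)$ of dimension $n$ with $K_X+D\sim0$ and $m>n+b_2(X)+c$. When $n\ge4$, one can take $D$ connected.
\end{theo}

The topology of $X$ alone does not detect toric manifolds. For instance, the recently constructed complex structures on $S^6$ (see \cite{Eng26}) give non-K\"ahler complex structures on $\C P^3$ after blowing up a point. The topology of the pair does detect them.

\begin{coro}\label{coro:top}
Let $(X,D)$ be a pair and $(Y,E)$ a toric pair. If there is a homeomorphism $X\to Y$ which induces a bijection from the components of $D$ to those of $E$, then $(X,D)$ is biholomorphic to a toric pair.
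\end{coro}

Pairs also arise from group actions. Answering a problem of Buchstaber and Panov (\cite[Problem 5.23]{Bu-Pa02}), Ishida and Masuda (\cite{Is-Ma12}) showed that a quasitoric manifold with a torus invariant complex structure is equivariantly homeomorphic to a toric manifold. Ishida and Karshon (\cite{Is-Ka12}) obtained a biholomorphism; see Theorem~\ref{theo:IK} below. We show that a small finite subgroup of the torus already suffices.

\begin{theo}\label{theo:finite}
A connected compact complex manifold $X$ of dimension $n$ is biholomorphic to a toric manifold in each of the following cases.
\begin{enumerate}
\item $X$ is a quasitoric manifold and, for some $r\ge2$, its complex structure is preserved by the $r$-torsion subgroup of the torus.
\item $H^{\mathrm{odd}}(X;\Z)=0$ and, for some odd prime $\ell$, the group $(\Z/\ell)^n$ acts effectively and holomorphically on $X$ with exactly $\chi(X)$ fixed points.
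\end{enumerate}
\end{theo}

In Section~\ref{sec:relations}, we study the linear relations among the components of $D$. In Section~\ref{sec:Moishezon}, we show by induction over the strata that a pair with enough relations is Moishezon. In Section~\ref{sec:map}, we use the relations to map $X\setminus D$ to an algebraic torus, and prove Theorem~\ref{theo:main} and Corollary~\ref{coro:top}. Theorem~\ref{theo:finite} is proved in Section~\ref{sec:finite} and Theorem~\ref{theo:example} in Section~\ref{sec:example}. Throughout, a divisor is called \emph{nef} if it has non-negative degree on every compact irreducible curve.

\section{Pairs and relations}\label{sec:relations}

Let $(X,D)$ be a pair. A stratum $V$ of positive dimension forms a pair with the sum of the strata of codimension one in $V$. We put $I(x)=\{i\mid x\in D_i\}$ for $x\in X$, and
\[
R=\Big\{a\in\Q^m\ \Big|\ \sum_i a_i[D_i]=0\text{ in }H^2(X;\Q)\Big\}.
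\]
The elements of $R$ are called \emph{relations}. For a vertex $p$, let
\[
r_p\colon R\to\Q^{I(p)}\cong\Q^n
\]
be the projection. We say that $(X,D)$ has \emph{enough relations} if it is maximal and $r_p$ is surjective for every vertex $p$. The surjectivity of $r_p$ means that the classes $[D_i]$ with $p\notin D_i$ span the same space as all the classes $[D_i]$.

\begin{lemm}\label{lemm:edge}
Suppose that $(X,D)$ is maximal and $(K_X+D)\cdot C\le0$ for every edge $C$. Then every edge is rational. If the one-skeleton is connected in addition, then $r_p$ is injective for every vertex $p$.
\end{lemm}

\begin{proof}
Let $C$ be an edge of genus $g$ containing $\nu$ vertices. By adjunction,
\begin{equation}\label{eq:adj}
(K_X+D)\cdot C=2g-2+\nu.
\end{equation}
Since $\nu\ge1$, we obtain $g=0$ and $\nu\le2$.

Let $C$ be a component of $D_I$ with two vertices $p,q$, and write $I(p)=I\cup\{j\}$ and $I(q)=I\cup\{k\}$. Evaluating a relation $a$ on $C$ gives
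\[
a_j+a_k+\sum_{i\in I}a_i\,(D_i\cdot C)=0.
\]
Hence $r_p(a)=0$ implies $r_q(a)=0$. Distinct edges meet only at vertices. So if the one-skeleton is connected, a relation killed by one $r_p$ is killed by all of them. It is then zero, because every $D_i$ contains a vertex.
\end{proof}

Let $S$ be a stratum of codimension two, say a component of $D_i\cap D_k$. The blow-up of $X$ along $S$ forms a pair with the reduced inverse image of $D$. We call it the \emph{blow-up of the pair} along $S$.

\begin{lemm}\label{lemm:inherit}
If $n\ge2$ and $(X,D)$ has enough relations, then so do each $D_i$ and each blow-up of the pair along a stratum of codimension two. If all edges of $(X,D)$ are rational, then the same is true of these pairs.
\end{lemm}

\begin{proof}
The strata of $D_i$ are the strata of $(X,D)$ contained in $D_i$, and a relation with $a_i=0$ restricts to a relation on $D_i$. This proves the assertions for $D_i$.

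Consider the blow-up along $S\subset D_i\cap D_k$, with exceptional divisor $E$. A stratum not contained in $S$ gives one new stratum, its strict transform. A stratum $V\subset S$ gives three: the $\C P^1$-bundle $E|_V$ and the two sections cut out by the strict transforms of $D_i$ and $D_k$. Each new stratum contains a vertex lying over any given vertex of the old one. Hence the new pair is maximal. Each new edge is isomorphic to an old edge or to $\C P^1$.

A relation $a$ pulls back to a relation in which $E$ has coefficient $a_i+a_k$. At a vertex lying over $p\in S$, the coefficients are obtained from $r_p(a)$ by replacing one of $a_i,a_k$ with $a_i+a_k$. This change is invertible, so the surjectivity is preserved.
\end{proof}

The next lemma is a version of a familiar subdivision argument for fans (cf.\ \cite{DC-Pr85}).

\begin{lemm}\label{lemm:separate}
Let $a\in\Z^m$. After finitely many blow-ups along strata of codimension two, the positive and negative parts of the pullback of $\sum a_iD_i$ have disjoint supports. Each center lies in the support of the negative part at that stage.
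\end{lemm}

\begin{proof}
Call a component of $D_i\cap D_k$ \emph{bad} if $a_i>0>a_k$, and give it the weight $a_i-a_k$. Blow up a bad stratum $S\subset D_i\cap D_k$ of the largest weight $w$. The new strata of codimension two are the strict transforms of the old ones other than $S$, together with strata lying in the exceptional divisor $E$.

Suppose that $E$ and the strict transform of $D_j$ give a bad stratum. Then $D_j$ meets $S$. If $a_i+a_k>0>a_j$, the weight is $a_i+a_k-a_j<a_i-a_j\le w$. If $a_j>0>a_i+a_k$, it is $a_j-a_i-a_k<a_j-a_k\le w$. Thus the number of bad strata of weight $w$ decreases and no larger weight appears, so the process terminates.
\end{proof}

\section{Pairs with enough relations}\label{sec:Moishezon}

We recall some facts on Moishezon manifolds (see \cite[Section 2.2]{Ma-Ma07}). A connected compact complex manifold $X$ of dimension $n$ is Moishezon if and only if it has a \emph{big} line bundle $L$, that is, one with $\limsup_k k^{-n}h^0(X,L^k)>0$. In that case there is a modification $\mu\colon X'\to X$ with $X'$ a projective manifold. Pullback by $\mu$ is an isomorphism on holomorphic $1$-forms and on the cohomology of any line bundle on $X$. In particular,
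\begin{equation}\label{eq:hodge}
h^1(X,\cO_X)=h^0(X,\Omega_X^1).
\end{equation}
If $L$ is nef and $F$ is any line bundle on the Moishezon manifold $X$, then \cite[Theorem 1.4.40]{Laz04} applied on $X'$ gives
\begin{equation}\label{eq:growth}
h^q(X,L^k\otimes F)=O(k^{n-1})\quad\text{for }q\ge1.
\end{equation}

The first half of the following proof adapts the classical argument for the Nakai--Moishezon criterion.

\begin{prop}\label{prop:big}
Let $X$ be a connected compact complex manifold of dimension $n\ge2$. Let $A$ be an effective nef divisor with $A^n>0$ whose components are Moishezon manifolds. Then $X$ is Moishezon. If no component of $A$ has a non-zero holomorphic $1$-form, then neither does $X$.
\end{prop}

\begin{proof}
Choose divisors $0=B_0,B_1,\dots,B_e=A$ such that each $V_s=B_s-B_{s-1}$ is a component of $A$. We have exact sequences
\[
0\to\cO_X(kA+B_{s-1})\to\cO_X(kA+B_s)\to\cO_X(kA+B_s)|_{V_s}\to0.
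\]
Applying \eqref{eq:growth} to the manifolds $V_s$, which have dimension $n-1$, we get
\[
h^q(X,\cO_X((k+1)A))\le h^q(X,\cO_X(kA))+O(k^{n-2})\quad\text{for }q\ge1.
\]
Hence $h^q(X,\cO_X(kA))=O(k^{n-1})$ for $q\ge1$. The Riemann--Roch formula holds on every compact complex manifold by the index theorem, and it now yields
\[
h^0(X,\cO_X(kA))=\frac{A^n}{n!}k^n+O(k^{n-1}).
\]
Therefore $A$ is big and $X$ is Moishezon.

Take $\mu\colon X'\to X$ as above. By Kodaira's lemma, $k\mu^*A\sim H+E$ for some $k>0$, with $H$ ample and $E$ effective. Let $\theta$ be a K\"ahler form in the class of $H$. For a holomorphic $1$-form $\eta$ on $X$, the form
\[
\Phi=\sqrt{-1}\,\mu^*\eta\wedge\overline{\mu^*\eta}\wedge\theta^{n-2}
\]
is closed and semipositive. If $\eta$ restricts to zero on each component of $A$, then
\[
0=k\int_{\mu^*A}\Phi=\int_{X'}\Phi\wedge\theta+\int_E\Phi\ge\int_{X'}\Phi\wedge\theta.
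\]
This forces $\eta=0$.
\end{proof}

The first assertion of the next theorem needs no hypothesis on $K_X$.

\begin{theo}\label{theo:Moishezon}
If $(X,D)$ has enough relations, then $X$ is Moishezon. If all edges are rational in addition, then $H^1(X,\cO_X)=0$.
\end{theo}

\begin{proof}
We use induction on $n$. When $n=1$, the curve $X$ is the only edge and both assertions are clear. Let $n\ge2$.

Fix a vertex $p$ and number the components so that $I(p)=\{1,\dots,n\}$. Choose integral relations $a^1,\dots,a^n$ such that $r_p(a^j)$ is a positive multiple of the $j$-th standard basis vector. Apply Lemma~\ref{lemm:separate} to these relations one after another. Disjoint divisors remain disjoint under pullback. No center contains $p$, because no $a^j$ has a negative coefficient there. The hypotheses are preserved by Lemma~\ref{lemm:inherit}, and the conclusions are bimeromorphically invariant. We may therefore assume that
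\[
\sum_i a^j_iD_i=P_j-Q_j\qquad(j=1,\dots,n),
\]
where $P_j$ and $Q_j$ are effective with disjoint supports. We have $[P_j]=[Q_j]$ in $H^2(X;\Q)$, and $P_j$ is a positive multiple of $D_j$ near $p$.

An irreducible curve does not lie in the supports of both $P_j$ and $Q_j$. Hence each $P_j$ is nef, and so is $A=P_1+\dots+P_n$.

We claim that $A^n>0$. Let $V$ be a stratum of positive dimension. If $V$ lies in the support of $P_j$, then it misses $Q_j$ and $[P_j]\cap[V]=0$. Otherwise $P_j|_V$ is a non-negative combination of strata of codimension one in $V$. It follows that every monomial of degree $n$ in $P_1,\dots,P_n$ is non-negative. Let $V_j$ be the component of $D_1\cap\dots\cap D_j$ through $p$, with $V_0=X$. Then $V_{j-1}$ does not lie in the support of $P_j$, and $V_j$ has a positive coefficient in $P_j|_{V_{j-1}}$. Thus $P_1\cdots P_n>0$, which proves the claim.

By Lemma~\ref{lemm:inherit} and the induction hypothesis, every $D_i$ is Moishezon. If the edges are rational, then no $D_i$ has a non-zero holomorphic $1$-form, by \eqref{eq:hodge}. Proposition~\ref{prop:big} and \eqref{eq:hodge} now give both assertions for $X$.
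\end{proof}

\section{Maps associated with relations}\label{sec:map}

Until the end of the proof of Theorem~\ref{theo:toric}, we assume that $(X,D)$ has enough relations and that $(K_X+D)\cdot C\le0$ for every edge $C$. We put
\[
U=X\setminus D,\qquad T=(\C^*)^n,
\]
and write $\Log(t)=(\log|t_1|,\dots,\log|t_n|)$ for $t\in T$. We shall study a map from $U$ to $T$. It plays the role that the quasi-Albanese map plays in the projective case (see for example \cite{Me-Zh17,Zhu25}).

Since there are finitely many vertices, $R$ has an $n$-dimensional subspace on which every $r_p$ is bijective. Choose a basis $a^1,\dots,a^n$ of it such that each $\sum_ia^j_iD_i$ is integral and has class zero in $H^2(X;\Z)$. By Lemma~\ref{lemm:edge} and Theorem~\ref{theo:Moishezon}, we have $H^1(X,\cO_X)=0$. Hence $\sum_ia^j_iD_i$ is the divisor of a meromorphic function $f_j$. We define
\[
f=(f_1,\dots,f_n)\colon U\to T,\qquad
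\omega=\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_n}{f_n}.
\]
The form $\omega$ is a holomorphic section of $K_X+D$.

\begin{lemm}\label{lemm:proper}
The map $f$ is proper. The section $\omega$ is not identically zero, and its zero divisor $Z$ is disjoint from the one-skeleton.
\end{lemm}

\begin{proof}
Put $v_i=(a_i^1,\dots,a_i^n)\in\Z^n$. For a vertex $p$, the vectors $v_i$ with $i\in I(p)$ form a basis of $\Q^n$. By maximality every $I(x)$ is contained in some $I(p)$, so the vectors $v_i$ with $i\in I(x)$ are linearly independent. If $z_i$ is a local equation of $D_i$, then near $x$ we have
\begin{equation}\label{eq:log}
\Log f=\sum_{i\in I(x)}(\log|z_i|)\,v_i+O(1).
\end{equation}
Thus $\Log f$ tends to infinity at every point of $D$, and $f$ is proper.

At a vertex $p$, the coefficient of $\omega$ with respect to $\bigwedge_{i\in I(p)}dz_i/z_i$ is $\det(v_i)_{i\in I(p)}\ne0$. So $Z$ contains no vertex, and hence no stratum. Since $Z\cdot C=(K_X+D)\cdot C\le0$, it misses every edge $C$.
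\end{proof}

By the proper mapping theorem, $W=f(Z\cap U)$ is a closed analytic subset of $T$.

\begin{lemm}\label{lemm:codim}
The set $W$ is empty or has codimension at least two in $T$.
\end{lemm}

\begin{proof}
If $n=1$, then $Z=0$ by Lemma~\ref{lemm:proper}. Let $n\ge2$. The same lemma shows that $\#I(x)\le n-2$ for $x\in Z$. By \eqref{eq:log} and the compactness of $Z$, the set $\Log W$ lies within a bounded distance of a finite union of linear subspaces of dimension at most $n-2$.

Choose a rational plane $\Pi\subset\R^n$ which meets each of these subspaces only at the origin, and let $T_\Pi\subset T$ be the two-dimensional subtorus with $\Log T_\Pi=\Pi$. For $w\in W$, the map $\Log$ is bounded on $W\cap wT_\Pi$. This intersection is therefore a compact analytic subset of $T$, hence finite. It follows that $\dim_wW\le n-2$.
\end{proof}

We will use the following result in the last step.

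\begin{theo}[\cite{Is-Ka12}]\label{theo:IK}
Suppose that $(S^1)^n$ acts effectively by biholomorphisms on a connected compact complex manifold of dimension $n$, with a fixed point. Then the manifold is equivariantly biholomorphic to a toric manifold.
\end{theo}

\begin{theo}\label{theo:toric}
Suppose that $(X,D)$ has enough relations, that $(K_X+D)\cdot C\le0$ for every edge $C$, and that $c_1(X)$ lies in the span of the classes $[D_i]$ in $H^2(X;\Q)$. Then $(X,D)$ is biholomorphic to a toric pair.
\end{theo}

\begin{proof}
We first show that $Z=0$. The class of $Z\sim K_X+D$ lies in the span of the $[D_i]$. Since $H^1(X,\cO_X)=0$, a positive multiple of $Z$ is linearly equivalent to a divisor supported on $D$. So there is a holomorphic function $g$ on $U$ whose zero set is $Z\cap U$.

The proper map $f$ is locally biholomorphic outside $Z$. Hence $f^{-1}(W)$ is nowhere dense and $f$ is a finite covering over $T\setminus W$. The function
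\[
\Psi(t)=\prod_{x\in f^{-1}(t)}g(x)
\]
is holomorphic and nowhere zero on $T\setminus W$. By Lemma~\ref{lemm:codim}, both $\Psi$ and $1/\Psi$ extend holomorphically to $T$, so the extension of $\Psi$ has no zero.

Suppose that $x\in Z\cap U$, and take points $x_k\notin f^{-1}(W)$ converging to $x$. Then $g(x_k)\to0$, while $g$ is uniformly bounded on the fibers $f^{-1}(f(x_k))$ because $f$ is proper. Thus $\Psi(f(x))=0$, a contradiction. Therefore $Z\cap U$ is empty. Since $Z$ contains no $D_i$, we conclude that $Z=0$.

It follows that the closed forms $df_j/f_j$ are a frame of $\Omega^1_X(\log D)$. The dual frame consists of commuting holomorphic vector fields on $X$ which are tangent to every $D_i$. They generate a holomorphic action of $\C^n$ which preserves $U$ and fixes every vertex. The map $f\colon U\to T$ is a finite covering, and it is equivariant with respect to $\exp\colon\C^n\to T$. Hence $U$ is a single orbit, whose stabilizer $\Lambda$ has finite index in $(2\pi\sqrt{-1}\,\Z)^n$.

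So $\C^n/\Lambda\cong(\C^*)^n$ acts effectively on $X$, with open orbit $U$ and with a fixed point. By Theorem~\ref{theo:IK}, there is a biholomorphism from $X$ to a toric manifold which is equivariant for the maximal compact subgroup, and hence for $(\C^*)^n$. It takes $U$ to the open orbit, and so it takes $D$ to the sum of the invariant prime divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\rho(D)\le\rho(X)$ be the dimension of the span of the classes $[D_i]$. By Lemma~\ref{lemm:edge},
\[
m-\rho(D)=\dim R\le n,
\]
which gives the inequality. If $m=n+\rho(X)$, then $\dim R=n$ and $\rho(D)=\rho(X)$. The first equality shows that every $r_p$ is bijective. The second shows that $c_1(X)$ lies in the span of the $[D_i]$. Hence $(X,D)$ is toric by Theorem~\ref{theo:toric}. The converse is the standard formula for the Picard number of a toric manifold.
\end{proof}

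\begin{rema}
If $-(K_X+D)$ is nef, then Theorem~\ref{theo:main} holds with $\rho(D)$ in place of $\rho(X)$. Indeed, the hypothesis on $c_1(X)$ served only to show that $Z=0$. On a Moishezon manifold a non-zero effective divisor has positive degree on some curve, as one sees on a projective modification.
\end{rema}

\begin{proof}[Proof of Corollary~\ref{coro:top}]
The homeomorphism matches the strata of the two pairs. Thus $(X,D)$ is maximal with connected one-skeleton, and each edge is a sphere with two vertices. By \eqref{eq:adj}, the divisor $K_X+D$ has degree zero on the edges. Since $m=n+b_2(X)\ge n+\rho(X)$, equality holds in Theorem~\ref{theo:main}.
\end{proof}

\section{Complex manifolds with finite group actions}\label{sec:finite}

In this section, we prove Theorem~\ref{theo:finite}. Recall from \cite{Da-Ja91,Bu-Pa02} that a \emph{quasitoric manifold} is a closed smooth $2n$-manifold with an action of $(S^1)^n$ which is locally modeled on the standard action on $\C^n$, and whose orbit space is a simple $n$-polytope. If the polytope has $m$ facets, then the second Betti number is $m-n$.

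\begin{proof}[Proof of Theorem~\ref{theo:finite} (1)]
Let $D_1,\dots,D_m$ be the inverse images of the facets. Each $D_i$ is fixed pointwise by a circle subgroup. The local model shows that $D_i$ is a component of the fixed set of the subgroup of order $r$ in this circle. Hence $D_i$ is a complex hypersurface, and $D=\sum D_i$ has normal crossings. The strata are the inverse images of the faces. So the pair is maximal with connected one-skeleton, and each edge is a sphere with two vertices. Since $m=n+b_2(X)$, the assertion follows from \eqref{eq:adj} and Theorem~\ref{theo:main}.
\end{proof}

For part (2) we need two facts from Smith theory (see \cite[Sections 3.1 and 3.10]{Al-Pu93}). If an elementary abelian $\ell$-group $G$ acts smoothly on a closed manifold $Y$, then
\begin{equation}\label{eq:Smith}
\dim H^*(Y^G;\F_\ell)\le\dim H^*(Y;\F_\ell).
\end{equation}
If equality holds, then $G$ acts trivially on $H^*(Y;\F_\ell)$, and the restriction $H^*_G(Y;\F_\ell)\to H^*_G(Y^G;\F_\ell)$ is injective.

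For the rest of this section, $X$ and $G=(\Z/\ell)^n$ are as in Theorem~\ref{theo:finite}~(2). By Poincar\'e duality $H^*(X;\Z)$ is torsion free, so equality holds in \eqref{eq:Smith} for $X$. Let $H$ be a subgroup of $G$. We apply \eqref{eq:Smith} to the action of $H$ on $X$, and to the action of $G$ on each invariant component of $X^H$. All these inequalities must be equalities, and every component must be invariant. Thus
\begin{equation}\label{eq:count}
\#(V\cap X^G)=\dim H^*(V;\F_\ell)\ge1
\end{equation}
for every component $V$ of $X^H$.

Let $D_1,\dots,D_m$ be the hypersurfaces which are components of the fixed sets of subgroups of order $\ell$, and let $H_i$ be such a subgroup for $D_i$. Each $D_i$ is $G$-invariant.

\begin{lemm}\label{lemm:finite1}
The divisor $D=\sum D_i$ makes $X$ into a maximal pair whose vertices are the fixed points of $G$. Moreover, $(K_X+D)\cdot C=0$ for every edge $C$.
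\end{lemm}

\begin{proof}
The tangential representation at $p\in X^G$ is faithful, so its $n$ weights form a basis of the character group of $G$. In linearizing coordinates, the hypersurfaces $D_i$ through $p$ are exactly the $n$ coordinate hyperplanes.

Let $V$ be a component of $D_I$ and let $H_I$ be generated by the $H_i$ with $i\in I$. The component of $X^{H_I}$ containing $V$ lies in $D_i$ for each $i\in I$, so it equals $V$. By \eqref{eq:count}, $V$ contains a fixed point. There the normal representation of $H_I$ is a sum of $\#I$ independent characters, each non-trivial on exactly one $H_i$ with $i\in I$. This representation is constant along $V$. Hence the $D_i$ with $i\in I$ cross normally at every point of $V$. If $\#I=n$, then $V$ is a single fixed point. This proves the first assertion.

On an edge $C$ of genus $g$, the group $G$ acts through a quotient of order $\ell$. It has $2g+2$ fixed points by \eqref{eq:count}. The Riemann--Hurwitz formula gives
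\[
2g-2\ge-2\ell+(\ell-1)(2g+2),
\]
that is, $g\ge(\ell-1)g$. Since $\ell>2$, we have $g=0$ and $C$ has two vertices. Now use \eqref{eq:adj}.
\end{proof}

The next argument is a mod $\ell$ version of the description of degree two equivariant classes on torus manifolds in \cite{Mas99}.

\begin{lemm}\label{lemm:finite2}
For every vertex $p$, the classes $[D_i]$ with $p\notin D_i$ span $H^2(X;\Q)$.
\end{lemm}

\begin{proof}
An integer matrix of finite order which is congruent to the identity modulo an odd prime is the identity. Hence $G$ acts trivially on $H^2(X;\Z)$. Since $H^1(X;\Z)=0$ and $G$ has a fixed point, the spectral sequence of the Borel construction shows that every $\alpha\in H^2(X;\Z)$ lifts to a class $\tilde\alpha\in H^2_G(X;\Z)$. Subtracting a class from $H^2(BG;\Z)$, we may assume that $\tilde\alpha|_p=0$.

We identify $H^2(BG;\Z)$ with the character group of $G$. Let $\tau_i\in H^2_G(X;\Z)$ be the equivariant class of $D_i$. At a vertex $q$, the restriction $\tau_i|_q$ is the normal weight if $q\in D_i$, and is zero otherwise. So we can write uniquely
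\[
\tilde\alpha|_q=\sum_{i\in I(q)}c_i(q)\,\tau_i|_q,\qquad c_i(q)\in\F_\ell.
\]
On $H_i$, the weight $\tau_i|_q$ is non-trivial and the other weights are trivial. The restrictions of $\tilde\alpha|_q$ and $\tau_i|_q$ to $H_i$ do not depend on $q\in D_i$, because $H_i$ acts trivially on the connected space $D_i$. Hence $c_i(q)$ does not depend on $q\in D_i$. We represent it by an integer $c_i$, taking $c_i=0$ when $p\in D_i$.

The class $\tilde\alpha-\sum c_i\tau_i$ vanishes at every fixed point, so its reduction modulo $\ell$ is zero. Therefore $\alpha\equiv\sum c_i[D_i]$ modulo $\ell$. The classes $[D_i]$ with $p\notin D_i$ thus span $H^2(X;\Z)\otimes\F_\ell$, and hence they span $H^2(X;\Q)$.
\end{proof}

Lemmas~\ref{lemm:finite1} and~\ref{lemm:finite2} verify all the hypotheses of Theorem~\ref{theo:toric}. This proves Theorem~\ref{theo:finite}~(2).

\section{Proof of Theorem~\ref{theo:example}}\label{sec:example}

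We construct a family of complex $2$-tori over $\C P^1$ with many degenerate fibers, and then pass to the Kummer surfaces. The starting point is a pullback of the twistor family of a torus, which goes back to Blanchard (\cite{Bla56}); see also \cite{LeB99} for the use of such pullbacks. We add logarithmic terms to the periods and fill in the punctures by Mumford's toric construction (\cite{Mum72}). Fillings of this kind for non-algebraic tori also appear in \cite{Eng26}. In this section $i=\sqrt{-1}$.

Fix $d\ge1$ and two sections $s,t$ of $\cO(d)$ on $\C P^1$ without common zero. The set $K=\{\re(s\bar t)=0\}$ is a proper compact subset of $\C P^1$ containing the zeros of $st$. Choose a set $S$ of $2d+2$ points outside $K$. Let $h$ be a rational function with zeros of order four at $d+1$ of them, poles of order four at the others, and no further zeros or poles. On $B=\C P^1\setminus S$ we put
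\[
\tau=\frac1{2\pi i}\log h.
\]
The branches of $\tau$ differ by integers. Fix a real number $N>\max_K|\im\tau|$. For $(a,b)\in\C^2$, define a multivalued holomorphic section of $\mathcal V=\cO(d)\oplus\cO(d)$ over $B$ by
\[
\lambda(a,b)=\big((a+\tau b)s+Nbt,\ (\bar a+\tau\bar b)t-N\bar bs\big).
\]

\begin{lemm}\label{lemm:lattice}
The vectors $\lambda(a,b)$ with $a,b\in\Z[i]$ form a lattice of rank four in each fiber of $\mathcal V|_B$. This lattice does not depend on the branch of $\tau$.
\end{lemm}

\begin{proof}
Replacing $\tau$ by $\tau+1$ replaces $\lambda(a,b)$ by $\lambda(a+b,b)$, which gives the second assertion. In a local trivialization of $\cO(d)$, conjugating the second entry makes $\lambda$ complex linear in $(a,b)$, with determinant
\[
-2i(\im\tau)\,s\bar t-N(|s|^2+|t|^2).
\]
This is non-zero on $K$ by the choice of $N$. Outside $K$, its imaginary part vanishes only where $\im\tau=0$, and there the determinant is negative.
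\end{proof}

Dividing $\mathcal V|_B$ by these lattices, we obtain a holomorphic family of tori $M_B\to B$. Let $\iota$ be its fiberwise inversion.

Let $\Delta$ be the triangulation of $\R^2$ cut out by the lines on which $y_1$, $y_2$ or $y_1-y_2$ is an integer. The vertices of any simplex of $\Delta$ are distinct modulo $2\Z^2$. The cones over $\Delta\times\{1\}$ define a smooth toric threefold $Y$, locally of finite type. We write $\zeta_1,\zeta_2,z$ for the coordinates of its torus. The function $z$ is holomorphic on $Y$, and its zero divisor is the reduced sum of the invariant surfaces $Y_v$ for $v\in\Z^2$.

\begin{lemm}\label{lemm:fill}
The family $M_B\to B$ extends to a holomorphic map $\pi\colon M\to\C P^1$ from a compact complex threefold, with the following properties.
\begin{enumerate}
\item Each fiber over $S$ is a reduced normal crossing divisor. It is the quotient of $\sum_vY_v$ by a free action of $\Z^2$ in which $\beta$ takes $Y_v$ to $Y_{v+4\beta}$.
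\item The involution $\iota$ extends to $M$. Near each fixed point it has the form $(x_1,x_2,z)\mapsto(-x_1,-x_2,z)$, in coordinates in which $\pi=z$.
\item $K_M=\pi^*\cO(-2d-2)$, and the local generators of $K_M$ pulled back from $\C P^1$ are $\iota$-invariant forms.
\end{enumerate}
\end{lemm}

\begin{proof}
Near a point of $S$, take a coordinate $z$ with $h=z^{\pm4}$. Since $st\ne0$ there, we can write vectors in $\mathcal V$ as $((w_1+iw_2)s,(w_1-iw_2)t)$. In the coordinates $(w_1,w_2)$, the vector $\lambda(a,0)$ is $(\re a,\im a)$. The vector $\lambda(0,b)$ is $\tau\cdot(\re b,\im b)$ plus a function holomorphic at $z=0$. Put $\zeta_j=\exp(2\pi iw_j)$. Over $0<|z|<\varepsilon$, the family is then the quotient of the trivial $(\C^*)^2$-bundle by an action of $\beta\in\Z^2$ of the form
\begin{equation}\label{eq:action}
\zeta_j\mapsto z^{4\beta_j}c_j(\beta,z)\,\zeta_j\qquad(j=1,2).
\end{equation}
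Here $c_j(\beta,z)$ is multiplicative in $\beta$, and is holomorphic and nowhere zero for $|z|<\varepsilon$. Since translation by $4\beta$ preserves $\Delta$, the action \eqref{eq:action} extends to $Y_\varepsilon=\{|z|<\varepsilon\}\subset Y$ and takes $Y_v$ to $Y_{v+4\beta}$.

We check that $Y_\varepsilon/\Z^2$ is a manifold, proper over the disc, when $\varepsilon<1$ is small. For $z\ne0$ put
\[
\Theta=\frac{(\log|\zeta_1|,\log|\zeta_2|)}{\log|z|}\in\R^2.
\]
A triangle $\delta\in\Delta$ gives a chart $\C^3$ of $Y$ in which $z=x_1x_2x_3$. The barycentric coordinates of $\Theta$ with respect to $\delta$ are $\log|x_k|/\log|z|$. Hence $\Theta\in\delta$ if and only if $|x_k|\le1$ for all $k$. On a bounded part of the chart in $Y_\varepsilon$, these coordinates are bounded below and have sum one, so $\Theta$ is bounded there.

The element $\beta$ translates $\Theta$ by $L_z\beta$, where the linear map $L_z$ tends to $4\cdot\mathrm{id}$ as $z\to0$. Take $\varepsilon$ so small that $\|L_z-4\cdot\mathrm{id}\|\le1$. Since $\{z\ne0\}$ is dense, a relatively compact open subset of $Y_\varepsilon$ meets only finitely many of its translates. Thus the action is properly discontinuous. It is free because $\Z^2$ is torsion free. Furthermore, every orbit with $z\ne0$ contains a point at which $\Theta$ lies in a fixed bounded set. So for $\varepsilon'<\varepsilon$, every orbit with $0<|z|\le\varepsilon'$ meets the compact set obtained by intersecting $\{|z|\le\varepsilon'\}$ with a fixed finite union of closed unit polydiscs. By density, this set maps onto the part of the quotient over $|z|\le\varepsilon'$. This proves properness. Gluing these quotients to $M_B$ gives $M$ and proves (1).

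Since $\Delta$ is symmetric about the origin, $(\zeta,z)\mapsto(\zeta^{-1},z)$ extends to $Y_\varepsilon$. It conjugates $\beta$ to $-\beta$, so $\iota$ extends to $M$. Suppose that a fixed point over $S$ comes from the torus orbit of a simplex $\delta$. Then $y\mapsto-y-4\beta$ preserves $\delta$ for some $\beta$. This map preserves classes modulo $2\Z^2$, so it fixes every vertex of $\delta$. It has only one fixed point, so $\delta$ is a vertex. Thus $\pi$ is a submersion at the fixed point, and $\iota$ acts on the orbit $(\C^*)^2$ as inversion followed by a translation. Its differential along the fiber is therefore $-1$, as it is at fixed points over $B$. Linearizing $\iota$ gives (2).

Over $B$, the canonical bundle of $M$ is the pullback of
\[
K_{\C P^1}\otimes\det\mathcal V^*=\cO(-2d-2).
\]
Near a point of $S$, the latter bundle is generated by $dw_1\wedge dw_2\wedge dz$. Up to a constant, this form is
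\[
z\cdot\frac{d\zeta_1}{\zeta_1}\wedge\frac{d\zeta_2}{\zeta_2}\wedge\frac{dz}{z},
\]
which is holomorphic and nowhere zero on $Y_\varepsilon$. It is invariant under \eqref{eq:action}. All such generators are $\iota$-invariant because $\mathcal V$ has rank two. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:example}]
Blow up the fixed curves of $\iota$ in $M$, and let $X$ be the quotient by the induced involution. By Lemma~\ref{lemm:fill}~(2), near a fixed curve this is the product of a disc with the minimal resolution of $\C^2/\{\pm1\}$. So $X$ is a compact complex threefold with a map $\varphi\colon X\to\C P^1$. Over $B$, the map $\varphi$ is a smooth fibration by Kummer K3 surfaces. The resolution is crepant, so Lemma~\ref{lemm:fill}~(3) gives $K_X=\varphi^*\cO(-2d-2)$.

Let $D$ be the sum of the $2d+2$ fibers over $S$. Then $K_X+D\sim0$, and $D$ is reduced with normal crossings. Its components are the images of the surfaces $Y_v$. Such an image could cross itself only if the images of $Y_v$ and $Y_{-v}$ in $M$ were distinct and met. This is impossible, because $v\equiv-v+4\beta$ modulo $2\Z^2$. Hence $(X,D)$ is a pair. Each of its strata other than $X$ comes from a simplex of $\Delta$, and each simplex is a face of a triangle. So the pair is maximal.

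Put $U=X\setminus D$. The base $B$ has the homotopy type of a graph, and a K3 surface has $b_1=0$ and $b_2=22$. Hence $b_2(U)\le22$. The kernel of $H^2(X;\Q)\to H^2(U;\Q)$ is spanned by the classes of the $m$ components of $D$. These classes satisfy $2d+1$ independent relations, because the fibers over $S$ are homologous to each other. Therefore $b_2(X)\le m-(2d+1)+22$, that is,
\[
m-3-b_2(X)\ge2d-24.
\]
As $d$ is arbitrary, this proves the theorem for $n=3$.

For $n\ge4$, take the product of $(X,D)$ with the toric pair of $\C P^{n-3}$. The product is maximal, and its boundary is connected and anticanonical. The number of components increases by $n-2$, the dimension by $n-3$ and the second Betti number by one. So the difference $m-n-b_2$ is unchanged.
\end{proof}

\end{document}
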